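\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\op}{\mathrm{op}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Finitely many indecomposable bimodules]
{Rings and algebras with finitely many indecomposable bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all associative algebras over an arbitrary commutative ring which have finitely many isomorphism classes of indecomposable bimodules. No finiteness condition is imposed on the algebra or on the base ring. For finite dimensional algebras over an algebraically closed field, this is a theorem of Mazorchuk and Zhang. In general, two new families occur, coming from inseparable field extensions and from chain rings. The main step shows that a prime algebra which is central and infinite dimensional over a field has arbitrarily large bimodules with only scalar endomorphisms.
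\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Bimodules over an algebra form a tensor category. When it has finitely many indecomposable objects, it provides an example for the theory of finitary $2$-categories from \cite{MM}. Mazorchuk and Zhang determined when this happens for a finite dimensional algebra $B$ over an algebraically closed field, see \cite[Theorem~1]{MZ}: each block of $B$ must be Morita equivalent to the radical square zero algebra $A_n$ of the quiver $1\to2\to\dots\to n$, for some $n$.

The representation type of tensor products of algebras, including enveloping algebras, was studied earlier in \cite{Le,LS}. The classification of representation-finite tensor products was continued in \cite{MW} and completed in \cite{Wa}. Enveloping algebras of monomial algebras are treated in \cite{ZLZ}. All these papers concern finite dimensional algebras over an algebraically closed field. Here we remove both assumptions and consider the following question:

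{\em Which rings, or algebras over a commutative ring, have only finitely many indecomposable bimodules?}

Theorem~\ref{main} gives the complete answer. It has three features which cannot be seen in the setting of \cite{MZ}. First, finiteness of the algebra is a conclusion. For instance, every infinite dimensional algebra over a field has infinitely many indecomposable bimodules. Second, inseparable field extensions are allowed, but only in simple blocks and only if they have a primitive element. Third, over a general base ring, one end vertex of $A_n$ may carry a chain ring of arbitrary length. An example over $\mathbb{Z}$ is
\begin{equation}\label{example}
\begin{pmatrix}\mathbb{Z}/p^s&0\\ \mathbb{Z}/p&\mathbb{Z}/p\end{pmatrix},
\end{equation}
which has exactly $9s+2$ indecomposable bimodules, see Proposition~\ref{count}.

The main difficulty is the first point. It is easy to see that the algebra has finitely many ideals, but this says nothing about, for example, division rings. In Theorem~\ref{prime} we prove that every infinite dimensional central prime algebra over a field has a proper class of pairwise non-isomorphic bimodules with only scalar endomorphisms. We use the rank of a tensor to produce divergent series in $B\otimes B^{\op}$, and then use these series to eliminate endomorphisms.

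The second of these steps adapts the ladder constructions of Shelah and of Corner and G\"obel, see \cite{Sh,CG,EM}, to non-commutative rings. Related constructions over general rings can be found in \cite{AGS}. We prove the version that we need in full, within ZFC. The resulting bimodules are not finitely generated. If one counts only finitely generated bimodules, we obtain the same classification for algebras which are finite over their centers. We do not know whether this restriction can be dropped in that variant.

Section~\ref{s2} contains the classification and its specializations to fields and to the integers. In Section~\ref{s3} we construct large modules with scalar endomorphisms. Section~\ref{s4} applies this to prime rings and reduces the problem to Artin algebras. Section~\ref{s5} shows that our list is exhaustive. Section~\ref{s6} shows that all algebras on the list qualify and ends with an enumeration formula.

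\section{Characterization of finite bimodule type}\label{s2}

\subsection{Main objects of study}\label{s2.1}

Rings are associative and unital, and modules are left modules unless stated otherwise. We fix a commutative ring $R$. For a prime ideal $\fp$ of $R$, we denote by $\Bbbk(\fp)$ the residue field of $R_\fp$. By a {\em bimodule} over an $R$-algebra $B$ we mean a module, of any size, over $B^e:=B\otimes_RB^{\op}$. Morita equivalences are assumed to be $R$-linear, so they induce equivalences between categories of bimodules. For $R=\mathbb{Z}$, these conventions impose no restriction.

Let $\Omega$ be a local $R$-algebra, $D=\Omega/\Rad(\Omega)$ and $n\geq1$. Define algebras of lower bidiagonal $n\times n$ matrices by
\[
A_n^+(\Omega):=\begin{pmatrix}\Omega&&&\\ D&D&&\\ &\ddots&\ddots&\\ &&D&D\end{pmatrix},
\qquad
A_n^-(\Omega):=\begin{pmatrix}D&&&\\ \ddots&\ddots&&\\ &D&D&\\ &&D&\Omega\end{pmatrix}.
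\]
Here $\Omega$ occurs once, it acts on $D$ through the projection, and entries of a product which fall below the subdiagonal are discarded. We have $A_1^\pm(\Omega)=\Omega$ and $A_n^+(\Omega)^{\op}\cong A_n^-(\Omega^{\op})$. If $\Omega=D$, the two algebras coincide and are denoted by $A_n(D)$. For a field $\Bbbk$, the algebra $A_n(\Bbbk)$ is the algebra $A_n$ of \cite{MZ}.

We call $\Omega$ an {\em unramified chain algebra at $\fp$} provided that
\begin{itemize}
\item $\Omega$ is a local $R_\fp$-algebra which has finite length as an $R_\fp$-module;
\item $\Rad(\Omega)=\pi\Omega$, for some $\pi\in\fp$ (possibly $\pi=0$);
\item the center of $\Omega/\Rad(\Omega)$ is separable over $\Bbbk(\fp)$.
\end{itemize}

\subsection{The main result}\label{s2.2}

\begin{theorem}\label{main}
Let $R$ be any commutative ring and $B$ any $R$-algebra. The following are equivalent:
\begin{enumerate}[$($a$)$]
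\item\label{m.a} There are finitely many isomorphism classes of indecomposable bimodules over $B$.
\item\label{m.b} The ring $B^e$ is artinian and has finitely many isomorphism classes of finitely generated indecomposable modules.
\item\label{m.c} The algebra $B$ is a finite product of algebras, each of which is Morita equivalent, for some prime ideal $\fp$ of $R$, to one of the following:
\begin{enumerate}[$($I$)$]
\item a finite dimensional division algebra over $\Bbbk(\fp)$ whose center is generated over $\Bbbk(\fp)$ by one element;
\item $A_n^+(\Omega)$ or $A_n^-(\Omega)$, where $n\geq1$ and $\Omega$ is an unramified chain algebra at $\fp$.
\end{enumerate}
\end{enumerate}
If $B$ is finitely generated as a module over its center, they are also equivalent to:
\begin{enumerate}[$($a$)$]
\setcounter{enumi}{3}
\item\label{m.d} There are finitely many isomorphism classes of finitely generated indecomposable bimodules over $B$.
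\end{enumerate}
\end{theorem}

A ring with the property in \eqref{m.b} is called {\em representation-finite}. Every module over such a ring is a direct sum of finitely generated modules, see \cite{Au,RT}. Hence \eqref{m.b}$\Rightarrow$\eqref{m.a}$\Rightarrow$\eqref{m.d}. The remaining implications are proved in Subsections~\ref{s5.4} and \ref{s6.2}.

\subsection{Two special cases}\label{s2.3}

\begin{corollary}\label{fields}
An algebra over a field $\Bbbk$ has finitely many indecomposable bimodules if and only if it is finite dimensional and each of its blocks is Morita equivalent to some $A_n(D)$, where $D$ is a division algebra whose center is a simple extension of $\Bbbk$, separable if $n\geq2$.
\end{corollary}

This is Theorem~\ref{main} for $R=\Bbbk$. Now let $R=\mathbb{Z}$. An unramified chain algebra at $(p)$ is a finite local ring $\Omega$ with radical $p\Omega$. It is generated by any lift of a generator of its residue field, so it is commutative. These rings are the {\em Galois rings}. They include all finite fields and all $\mathbb{Z}/p^s$.

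\begin{corollary}\label{rings}
A ring has finitely many indecomposable bimodules if and only if it is Morita equivalent to a finite product of rings $A_n(D)$, with $D$ a finite dimensional division algebra over $\mathbb{Q}$, and rings $A_n^\pm(\Omega)$, with $\Omega$ a Galois ring.
\end{corollary}

\section{Large modules with scalar endomorphisms}\label{s3}

\subsection{The main result of the section}\label{s3.1}

Let $\Lambda$ be a non-zero ring. All sequences are indexed by $n=0,1,2,\dots$. Given a sequence $r=(r_n)$ in $\Lambda$, we always write
\[
a_0=1,\qquad a_{n+1}=a_nr_n.
\]
For a sequence $(y_n)$ in a module $Y$, we say that the series $\sum a_ny_n$ {\em converges in $Y$} if it has a {\em limit}, that is, an element $z\in Y$ such that
\[
z-\sum_{n<m}a_ny_n\in a_mY\quad\text{for all }m.
\]
Limits need not be unique. Convergence is preserved by homomorphisms, by addition of series with the same $r$, and by changing finitely many $y_n$. If $Y$ is a pure submodule of $Y'$, then $a_mY'\cap Y=a_mY$. Hence a limit in $Y'$ which belongs to $Y$ is also a limit in $Y$.

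We say that $\Lambda$ has {\em enough divergent series} if, for each non-zero $t\in\Lambda$, there are sequences $r$ and $b$ in $\Lambda$ such that $\sum a_nb_nt$ does not converge in $\Lambda$. This condition replaces the cotorsion-freeness used in \cite{CG}.

\begin{theorem}\label{rigid}
If $\Lambda$ has enough divergent series, then there are $\Lambda$-modules $X$ of arbitrarily large cardinality such that the natural map from the center of $\Lambda$ to $\End_\Lambda(X)$ is bijective.
\end{theorem}

Fix an infinite cardinal $\nu\geq|\Lambda|$ and set $\mu=2^\nu$ and $\lambda=\mu^+$. We will construct such an $X$ of cardinality $\lambda$. We need two standard facts.

First, the set of ordinals below $\lambda$ of countable cofinality contains pairwise disjoint stationary sets $S_i$, where $i<\lambda$, see \cite[Theorem~8.10]{Je}.

Second, each module of cardinality at most $\mu$ is a pure submodule of a pure-injective module of cardinality at most $\mu$. Indeed, a module is pure-injective if and only if every finitely solvable system of at most $\nu$ linear equations is solvable in it, see \cite[Chapter~7]{JL2}. Inside any pure-injective pure extension, we can close the given module under solutions of such systems in $\nu^+$ steps. As $\mu^\nu=\mu$, the cardinality stays at most $\mu$.

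\subsection{Ladder presentations}\label{s3.2}

A {\em ladder presentation} consists of a set of {\em symbols}, each of which is a {\em node} or a {\em ladder} and has an ordinal {\em height}, together with the following data. Every node is a generator. Every ladder $\ell$ contributes generators $z_{\ell,0},z_{\ell,1},\dots$ and is equipped with
\begin{itemize}
\item nodes $x_{\ell,0},x'_{\ell,0},x_{\ell,1},x'_{\ell,1},\dots$, whose heights increase strictly and have the height of $\ell$ as their supremum;
\item sequences $(r_{\ell,n})$ and $(b_{\ell,n})$ in $\Lambda$;
\item a formal $\Lambda$-linear combination $y_\ell$ of generators which belong to symbols of smaller height than $\ell$.
\end{itemize}
We require that two different ladders have only finitely many nodes in common. The presentation defines a module $X$ by the relations
\begin{equation}\label{relation}
z_{\ell,n}-r_{\ell,n}z_{\ell,n+1}=x_{\ell,n}-x'_{\ell,n}+b_{\ell,n}y_\ell .
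\end{equation}

A set $T$ of symbols is {\em closed} if, with each ladder $\ell$, it contains the nodes of $\ell$ and the symbols occurring in $y_\ell$. We then denote by $X(T)$ the module given by the generators and relations belonging to $T$. A closed set $T$ is {\em sparse} if every ladder outside $T$ has only finitely many nodes in $T$. A set is {\em small} if it is the closure of a finite set. By induction on height, a small set consists of finitely many ladders, their nodes, and finitely many further nodes.

\begin{lemma}\label{ladder}
Let $T\subset T'$ be closed sets.
\begin{enumerate}[$($i$)$]
\item\label{l.1} The natural map $X(T)\to X(T')$ is a pure embedding.
\item\label{l.2} If $T$ is sparse and $T'$ is the union of $T$ and a small set, then $T'$ is sparse and $X(T')$ is the direct sum of $X(T)$ and a free module.
\item\label{l.3} Let $N$ be a submodule of $X(T)$. Then $X(T)/N$ is pure in $X/N$. If $T$ is sparse, then a series with terms in $X(T)/N$ which converges in $X/N$ also converges in $X(T)/N$.
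\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{l.1}, add the symbols of $T'\setminus T$ one at a time, along a well-ordering compatible with heights. Adding a node adds a free summand. When a ladder is added, the left hand sides of \eqref{relation} are linearly independent in the free module on the $z_{\ell,n}$. The quotient by them is a direct limit of free modules and hence flat, as in \cite{Ba}. So each step is an embedding with flat cokernel and is therefore pure. A transfinite composition of pure embeddings is pure.

For \eqref{l.2}, note that adding finitely many nodes preserves sparseness and adds a free summand. So we may add the new ladders in order of height, and it suffices to consider one ladder $\ell$, together with its nodes, such that the symbols of $y_\ell$ are already present. The resulting set is sparse, because other ladders share only finitely many nodes with $\ell$. Only finitely many nodes of $\ell$ are already present. After adding finitely many more, we may assume that these are exactly the $x_{\ell,n}$ and $x'_{\ell,n}$ with $n<m$. The relations \eqref{relation} then just eliminate the generators $z_{\ell,n}$ with $n<m$ and $x_{\ell,n}$ with $n\geq m$. The generators $z_{\ell,n}$ and $x'_{\ell,n}$ with $n\geq m$ form a basis of a free complement.

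In \eqref{l.3}, purity follows from \eqref{l.1} by factoring out $N$. A limit in $X/N$ lies in $X(T')/N$, for some $T'$ as in \eqref{l.2}. By purity, it is a limit there. Now apply the retraction $X(T')/N\to X(T)/N$ given by \eqref{l.2}.
\end{proof}

The empty set is sparse. Thus every small set $T$ is sparse, $X(T)$ is free, and $X$ is the directed union of these free modules.

\subsection{Construction of the module}\label{s3.3}

For each $i<\lambda$, we take the following symbols of {\em color} $i$.
\begin{itemize}
\item There is a node $x(i,\tau)$ for each non-empty finite strictly increasing sequence $\tau$ of ordinals strictly between $i$ and $\lambda$. Its height is the last entry of $\tau$.
\item There is a ladder $\ell=(i,\eta)$ for each strictly increasing sequence $\eta=(\eta_n)$ of ordinals greater than $i$ with $\sup\eta\in S_i$. Its height is $\sup\eta$ and its nodes are
\[
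x_{\ell,n}=x(i,(\eta_0,\dots,\eta_{2n-1},\eta_{2n})),\qquad
x'_{\ell,n}=x(i,(\eta_0,\dots,\eta_{2n-1},\eta_{2n+1})).
\]
\end{itemize}
Different ladders share only finitely many nodes. For each $\gamma<\lambda$, there are at most $\mu^{\aleph_0}=\mu$ symbols of height less than $\gamma$.

Consider all triples $(y,r,b)$, where $y$ is a formal linear combination of generators and $r,b$ are sequences in $\Lambda$. There are $\lambda$ of them. Assign a triple to each color $i$ so that every triple is used $\lambda$ times. Whenever the element $y$ assigned to $i$ involves a symbol of height at least $i$, replace it by $0$. Every triple is still assigned to arbitrarily large colors.

Equip each ladder with the triple of its color. This gives a ladder presentation, and we let $X$ be its module. By Lemma~\ref{ladder}\eqref{l.1}, the nodes form a basis of a free submodule. So $X$ is faithful and $|X|=\lambda$.

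\subsection{Proof of Theorem~\ref{rigid}}\label{s3.4}

\begin{lemma}\label{scalar}
Let $h\in\End_\Lambda(X)$, let $T$ be small, and let $y$ be a member of a basis of $X(T)$. Then $h(y)\in\Lambda y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{ladder}\eqref{l.2}, we may enlarge $T$ so that $h(y)\in X(T)$. Suppose that $h(y)\notin\Lambda y$. Then some coordinate function $\varphi:X(T)\to\Lambda$ satisfies $\varphi(y)=0$ and $t:=\varphi(h(y))\neq0$. Choose $r$ and $b$ such that $\sum a_nb_nt$ diverges in $\Lambda$. Express $y$ in the generators belonging to $T$, and choose a color $i$ with triple $(y,r,b)$ which exceeds all heights in $T$. Note that $T$ has no symbols of color $i$.

{\bf Step 1: removing one color.} Delete all symbols of color $i$ together with their relations, and replace their generators by $0$ in all remaining $y_\ell$. This gives a second ladder presentation, with module $X'$. In it, $T$ is still small and $X'(T)=X(T)$. Set $Y=X'/\Lambda y$.

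Send the generators of color $i$ to $0$ and all other generators to themselves. Since $y=0$ in $Y$, this respects all relations and defines a homomorphism $q:X\to Y$. Put $f=qh$ and $v=f(y)\in X(T)/\Lambda y$. Applying Lemma~\ref{ladder}\eqref{l.3} and then $\varphi$, we see that
\begin{equation}\label{diverges}
\sum a_nb_nv\quad\text{diverges in }Y.
\end{equation}

For $i\leq\gamma<\lambda$, let $T_\gamma$ be the set of remaining symbols of height less than $\gamma$. It is closed and contains $T$. The modules $Y_\gamma=X'(T_\gamma)/\Lambda y$ form a continuous chain of pure submodules with union $Y$. Each of them contains $v$ and has cardinality at most $\mu$.

If $\delta\in S_i$ and $\delta>i$, then no remaining ladder has height $\delta$. A ladder of greater height has only finitely many nodes below $\delta$. Hence $T_\delta$ is sparse for such $\delta$.

{\bf Step 2: choosing a ladder.} Embed each $Y_\gamma$ purely into a pure-injective module $E_\gamma$ of cardinality at most $\mu$. This embedding extends to a homomorphism $p_\gamma:Y\to E_\gamma$.

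Fix $\gamma$ with $i\leq\gamma<\lambda$. Let $\Gamma$ be a finite subset of the interval $[i,\gamma]$, and let $\tau$ be a finite, possibly empty, strictly increasing sequence in $(i,\gamma]$. The product of the $E_\xi$, for $\xi\in\Gamma$, has fewer than $\lambda$ elements. Hence we can choose $\alpha,\beta$ with $\gamma<\alpha<\beta<\lambda$ such that
\[
d=f\big(x(i,(\tau,\alpha))-x(i,(\tau,\beta))\big)
\]
is annihilated by $p_\xi$, for all $\xi\in\Gamma$. There are at most $\mu$ pairs $(\Gamma,\tau)$. So there is $g(\gamma)<\lambda$ which exceeds all chosen $\beta$ and is such that $Y_{g(\gamma)}$ contains all the elements $d$.

The limit ordinals $\delta>i$ such that $g(\gamma)<\delta$, for all $\gamma\in[i,\delta)$, form a closed unbounded set. Pick one which lies in $S_i$, and a sequence $\delta_n<\delta$ with supremum $\delta$.

Start with $\gamma_0=i$. Given $\gamma_0,\dots,\gamma_n$ and $\eta_0,\dots,\eta_{2n-1}$, let $(\eta_{2n},\eta_{2n+1})$ be the pair $(\alpha,\beta)$ chosen for
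\[
\gamma=\gamma_n,\qquad\Gamma=\{\gamma_0,\dots,\gamma_n\},\qquad\tau=(\eta_0,\dots,\eta_{2n-1}),
\]
and put $\gamma_{n+1}=\max(g(\gamma_n),\delta_n)$. Then $\sup\gamma_n=\sup\eta_n=\delta$, so $\ell=(i,\eta)$ is a ladder of the original presentation. The elements $d_n=f(x_{\ell,n}-x'_{\ell,n})$ satisfy
\begin{equation}\label{dn}
d_n\in Y_{\gamma_m}\ \text{ for }n<m,\qquad p_{\gamma_m}(d_n)=0\ \text{ for }n\geq m.
\end{equation}

{\bf Step 3: the contradiction.} By \eqref{relation}, the series $\sum a_n(d_n+b_nv)$ has the limit $f(z_{\ell,0})$ in $Y$. Its terms lie in $Y_\delta$ and $T_\delta$ is sparse. So, by Lemma~\ref{ladder}\eqref{l.3}, it has a limit $w$ in $Y_\delta$. Choose $m$ with $w\in Y_{\gamma_m}$ and apply $p_{\gamma_m}$. By \eqref{dn}, the element $w$ is a limit in $E_{\gamma_m}$ of the series obtained by replacing $d_n$ with $0$, for all $n\geq m$. Both $w$ and the terms of this series lie in the pure submodule $Y_{\gamma_m}$, so the series converges in $Y_{\gamma_m}$. It differs from $\sum a_nb_nv$ in finitely many terms, which contradicts \eqref{diverges}.
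\end{proof}

Now let $h\in\End_\Lambda(X)$ and fix a node $x$. By Lemma~\ref{scalar}, we have $h(x)=cx$, for some $c\in\Lambda$. Let $T\supsetneq\{x\}$ be small. By Lemma~\ref{ladder}\eqref{l.2}, $X(T)$ has a basis containing $x$ and at least one other element. Let $e$ be any other element of this basis, and write $h(e)=c'e$. For every $t\in\Lambda$, the element $x+te$ is a member of a basis. Hence $cx+tc'e\in\Lambda(x+te)$, that is, $tc'=ct$. It follows that $c'=c$ and that $c$ is central. So $h$ is multiplication by $c$ on each such $X(T)$, and hence on $X$. This proves Theorem~\ref{rigid}.

\section{Bimodules over prime rings}\label{s4}

\subsection{The main result of the section}\label{s4.1}

\begin{theorem}\label{prime}
Let $B$ be a prime ring whose center $\Bbbk$ is a field, and assume that $\dim_\Bbbk B$ is infinite. Then there are $B\otimes_\Bbbk B^{\op}$-modules of arbitrarily large cardinality with endomorphism ring $\Bbbk$.
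\end{theorem}

Set $\Lambda=B\otimes_\Bbbk B^{\op}$. Its center is $\Bbbk$. If $B$ is semisimple, then it is simple artinian, and we may assume that it is a division algebra by Morita equivalence. Hence Theorem~\ref{prime} follows from Theorem~\ref{rigid} and Lemmata~\ref{nonss} and \ref{division} below. Both lemmata exhibit a series whose limit would be a tensor of infinite rank.

\subsection{Prime rings which are not semisimple}\label{s4.2}

The following argument is in the spirit of \cite{Ch}.

\begin{lemma}\label{nonss}
If $B$ is not semisimple, then $\Lambda$ has enough divergent series.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the right socle of $B$, so that $1\notin\Sigma$. We first claim that, given $a\in B\setminus\Sigma$ and $0\neq w\in B$, there is $a'\in aB\setminus\Sigma$ with $aBw\not\subset a'B$.

The right ideal $K=aBwB$ is non-zero. Suppose that it contains a minimal right ideal $K_0$. As $B$ is prime, $K_0$ is a direct summand of $B$. So $aB=K_0\oplus a'B$, for some $a'$, and this $a'$ works. Otherwise $K\cap\Sigma=0$, and we take for $a'$ a non-zero element of a right ideal properly contained in $K$. This proves the claim.

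View the left module $\Lambda$ as the bimodule $B\otimes B$ with $s(u\otimes v)c=su\otimes vc$. Let $t=\sum u_j\otimes v_j\neq0$, where the $u_j$ are linearly independent and $v_1\neq0$. The right ideal $v_1B$ is a faithful module and hence infinite dimensional. So, for each finite dimensional subspace $W\subset B$, there is $c\in B$ with $tc\notin B\otimes W$.

Starting with $a_0=1$, we make the following choices, for $n=0,1,2,\dots$.
\begin{itemize}
\item Take a finite dimensional $W_n\subset B$ with $tc_j\in B\otimes W_n$, for all $j<n$.
\item Take $c_n\in B$ and a linear form $f_n:B\to\Bbbk$ vanishing on $W_n$ such that $w_n:=(\mathrm{id}\otimes f_n)(tc_n)\neq0$.
\item Using the claim, take $a_{n+1}\in a_nB\setminus\Sigma$ and $s_n\in B$ with $a_ns_nw_n\notin a_{n+1}B$.
\end{itemize}
Suppose that $z$ is a limit of $\sum(a_n\otimes1)(s_n\otimes c_n)t$. Then
\[
z-\sum_{j\leq n}a_js_jtc_j\in a_{n+1}B\otimes B.
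\]
Hence $z_n:=(\mathrm{id}\otimes f_n)(z)$ is congruent to $a_ns_nw_n$ modulo $a_{n+1}B$. So $z_n\in a_nB\setminus a_{n+1}B$, and the $z_n$ are linearly independent. But they all lie in the span of the finitely many left tensor factors of $z$, a contradiction.
\end{proof}

\subsection{Division algebras}\label{s4.3}

We use Amitsur's lemma \cite[Lemma~1]{Am}. Let $\Theta_1,\dots,\Theta_N$ be linear operators on a vector space over any field, such that all their non-trivial linear combinations have infinite rank. The lemma says that, for each finite dimensional subspace $W$, there is a vector $u$ such that $\Theta_1(u),\dots,\Theta_N(u)$ are linearly independent modulo $W$.

\begin{lemma}\label{division}
If $B$ is a division algebra, then $\Lambda$ has enough divergent series.
\end{lemma}

\begin{proof}
The algebra $\Lambda$ is simple, since $B$ is central simple. We first note that one divergent series $\sum a_nb_n$ in $\Lambda$ suffices. Given $t\neq0$, write $1=\sum_js_jts'_j$. If each of the series $\sum_na_n(b_ns_j)t$ had a limit $z_j$, then $\sum_jz_js'_j$ would be a limit of $\sum a_nb_n$.

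Consider $B$ as a right $\Lambda$-module via $d\cdot(p\otimes q)=qdp$. This module is simple with endomorphism ring $\Bbbk$, so $\Lambda$ acts densely on the $\Bbbk$-space $B$. The elements acting with finite rank form a proper ideal. Hence every non-zero element of $\Lambda$ acts with infinite rank.

Assume that $a_n\neq0$ and $c_n=\sum_{j<n}a_jb_j$ have been constructed, and put $N=n+1$. Choose linearly independent $v_1,\dots,v_N\in B$ and set $\Theta_j(u)=(uv_j)\cdot a_n$. A non-trivial linear combination of the $\Theta_j$ has the form $u\mapsto(uv)\cdot a_n$ with $v$ invertible, so it has infinite rank. Applying Amitsur's lemma $N$ times, we find $u_1,\dots,u_N$ such that the $N^2$ elements $(u_iv_j)\cdot a_n$ are linearly independent. They do not span $B\cdot a_n$. By density, there are $b_n,r_n\in\Lambda$ such that
\[
(u_iv_j)\cdot(c_n+a_nb_n)=\delta_{ij},\qquad(u_iv_j)\cdot a_nr_n=0,\qquad a_{n+1}:=a_nr_n\neq0 .
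\]

Suppose that $z=\sum_{k=1}^mp_k\otimes q_k$ is a limit of $\sum a_nb_n$. Then $z\in c_{n+1}+a_{n+1}\Lambda$. For the elements chosen at step $n$, we obtain
\[
\delta_{ij}=(u_iv_j)\cdot z=\sum_{k=1}^m(q_ku_i)(v_jp_k).
\]
So the identity $N\times N$ matrix over the division ring $B$ is the product of an $N\times m$ matrix and an $m\times N$ matrix. This gives $m\geq n+1$, for all $n$, a contradiction.
\end{proof}

\subsection{Reduction to Artin algebras}\label{s4.4}

We return to an arbitrary $R$-algebra $B$.

\begin{proposition}\label{reduction}
Assume that $B$ satisfies condition \eqref{m.a} of Theorem~\ref{main}, or that $B$ is finite over its center and satisfies condition \eqref{m.d}. Then $B$ is a finite product of connected algebras. If $B$ is connected, then it is an $R_\fp$-algebra of finite length over $R_\fp$, for some prime ideal $\fp$, and the center of each prime quotient of $B$ is a simple extension of $\Bbbk(\fp)$.
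\end{proposition}

\begin{proof}
Let $I$ be an ideal of $B^e$ and $x\notin I$. Take a left ideal $L\supset I$ maximal with respect to $x\notin L$. The cyclic module $B^e/L$ has a smallest non-zero submodule, so it is indecomposable. It is annihilated by $I$ and not by $x$. Thus each ideal is an intersection of annihilators of cyclic indecomposable modules, and $B^e$ has finitely many ideals.

An ideal $I$ of $B$ is determined by the annihilator of $B/I$ in $B^e$. So $B$ has finitely many ideals as well. In particular, it has finite length as a bimodule, which gives the first claim.

Let $B$ be connected. By Fitting's lemma, each central element is invertible or nilpotent. The elements of $R$ with nilpotent image form a prime ideal $\fp$, and $B$ is an $R_\fp$-algebra. Put $\Bbbk=\Bbbk(\fp)$.

Let $P$ be a prime ideal of $B$. Then $B/P$ is connected and has no non-zero central nilpotent elements. So it is a $\Bbbk$-algebra, and its center $Z$ is a field, again by Fitting's lemma. The dimension of $B/P$ over $Z$ is finite, by Theorem~\ref{prime} in the first case and by assumption in the second.

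The algebra $(B/P)^e$ is free over its central subalgebra $Z\otimes_\Bbbk Z$. Hence the latter has finitely many ideals. A field $E$ between $\Bbbk$ and $Z$ is determined by the kernel of $Z\otimes_\Bbbk Z\to Z\otimes_EZ$, since $z\in E$ if and only if $z\otimes1-1\otimes z$ lies in this kernel. So there are finitely many intermediate fields. By Steinitz's theorem, $Z$ is a finite simple extension of $\Bbbk$. In particular, $\dim_\Bbbk B/P$ is finite.

The left and right annihilators $P$ and $Q$ of a simple bimodule are prime ideals. So this bimodule is a simple module over $B/P\otimes_\Bbbk(B/Q)^{\op}$ and has finite dimension over $\Bbbk$. Applying this to the composition factors of the bimodule $B$ completes the proof.
\end{proof}

\section{Artin algebras of finite bimodule type}\label{s5}

\subsection{Preparation}\label{s5.1}

Until Subsection~\ref{s5.4}, the ring $R$ is local and artinian, with maximal ideal $\fm$ and residue field $\Bbbk$. All algebras and modules are finitely generated over $R$.

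Representation-finiteness passes to quotients, to opposite algebras and to the algebras $e\Lambda e$, for idempotents $e$. The {\em weight} of a bimodule over two division algebras is the product of its left and right dimensions. The {\em separated graph} of $\Lambda$ has two vertices, $S$ and $S'$, for each simple module $S$. It has an edge between $S_1$ and $S_2'$ whenever $\Ext^1_\Lambda(S_1,S_2)\neq0$, valued by the dimensions of this bimodule. We use the following results, see \cite{DR} and \cite[Theorems~VIII.5.4 and X.2.6]{ARS}:
\begin{itemize}
\item the valued graph of a representation-finite hereditary algebra is a disjoint union of Dynkin diagrams;
\item the separated graph of any representation-finite algebra is a disjoint union of Dynkin diagrams.
\end{itemize}
A Dynkin diagram is a tree in which at most one vertex has three or more neighbors. All its edges have weight at most $3$, and at most one has weight greater than $1$.

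The two dimensions of $\Ext^1_\Lambda(S,S)$ over $\End_\Lambda(S)$ are equal, because $\Bbbk$ acts centrally. Hence, for representation-finite $\Lambda$ and simple $S$,
\begin{equation}\label{loop}
\dim_{\End_\Lambda(S)}\Ext^1_\Lambda(S,S)\leq1.
\end{equation}
In particular, a representation-finite local algebra is uniserial.

The next lemma is standard. Its first part, for fields, is contained in \cite{JL1}.

\begin{lemma}\label{base}\leavevmode
\begin{enumerate}[$($i$)$]
\item\label{b.1} For a finite separable extension $\Bbbk'$ of $\Bbbk$, there is a commutative local $R$-algebra $R'$, free of finite rank over $R$, with $R'/\fm R'=\Bbbk'$, such that an $R$-algebra $\Lambda$ is representation-finite if and only if $\Lambda\otimes_RR'$ is.
\item\label{b.2} For a semisimple $\Bbbk$-algebra $S$, there is a finite separable extension $\Bbbk'$ such that $S\otimes_\Bbbk\Bbbk'$ is a product of matrix algebras over purely inseparable field extensions of $\Bbbk'$.
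\end{enumerate}
\end{lemma}

\begin{proof}
Take $R'=R[x]/(f)$, where $f$ is a monic lift of the minimal polynomial of a primitive element of $\Bbbk'$. The derivative of $f$ is invertible in $R'$, so the multiplication $R'\otimes_RR'\to R'$ splits as a bimodule map. Hence each module over $\Lambda\otimes_RR'$ is a summand of the module induced from its restriction. Also, each $\Lambda$-module is a summand of the restriction of its induced module. Claim~\eqref{b.1} follows by the Krull--Schmidt theorem.

Over the separable closure of $\Bbbk$, the algebra $S$ stays semisimple. The centers of its simple factors are separably closed, so these factors are matrix algebras over their centers. For \eqref{b.2}, take a finite subextension over which the matrix units are defined.
\end{proof}

\subsection{Self-extensions of simple bimodules}\label{s5.2}

Let $D$ be a finite dimensional division algebra over $\Bbbk$ with center $Z$.

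\begin{lemma}\label{insep}
If $Z$ is not separable over $\Bbbk$, then $D$ has a non-split self-extension as a $D\otimes_\Bbbk D^{\op}$-module.
\end{lemma}

\begin{proof}
Let $I$ be the kernel of the multiplication $Z\otimes_\Bbbk Z\to Z$. The module of differentials $I/I^2$ is non-zero by inseparability. The algebra $\Lambda=D\otimes_\Bbbk D^{\op}$ is free over $Z\otimes_\Bbbk Z$, and $\Lambda/I\Lambda=D\otimes_ZD^{\op}$ is simple. So $\Lambda/I^2\Lambda$ is not semisimple and has $D$ as its only simple module.
\end{proof}

\begin{lemma}\label{local}
Let $\Omega$ be an $R$-algebra with $\Omega/\fm\Omega=D$ and $\fm\Omega\neq0$, and assume that $\Omega^e$ is representation-finite. Then $\Omega$ is an unramified chain algebra and $\Ext^1_{\Omega^e}(D,D)\neq0$.
\end{lemma}

\begin{proof}
The bimodule $\fm\Omega/\fm^2\Omega$ is generated by central elements, so it is isomorphic to $D^m$, for some $m\geq1$. It is annihilated by every homomorphism $\Omega/\fm^2\Omega\to D$. Hence $\Hom_{\Omega^e}(D^m,D)$ embeds into $\Ext^1_{\Omega^e}(D,D)$. By \eqref{loop}, we have $m=1$ and this embedding is bijective.

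The equality $m=1$ gives $\Rad(\Omega)=\pi\Omega$, for some $\pi\in\fm$. Bijectivity shows that every non-split self-extension of $D$ has middle term $\Omega/\fm^2\Omega$, which is not annihilated by $\fm$. So $Z$ is separable by Lemma~\ref{insep}.
\end{proof}

Let $e_1,\dots,e_n$ be the diagonal idempotents of $A_n(D)$. We write $D_{ij}$ for the simple bimodule $D$ on which $e_i$ acts as the identity from the left and $e_j$ from the right.

\begin{lemma}\label{diagonal}
Assume that $B^e$ is representation-finite and that $A_n(D)$ is a quotient of $B$. Then $\Ext^1_{B^e}(D_{ii},D_{ii})\neq0$ for at most one $i$, and such an $i$ equals $1$ or $n$.
\end{lemma}

\begin{proof}
Tensor the indecomposable two-dimensional bimodules over $A_n(\Bbbk)$ with $D$. The resulting non-split extensions give two disjoint paths in the separated graph of $B^e$, with consecutive vertices
\[
D_{11},\,D_{21}',\,D_{22},\,D_{32}',\,\dots,\,D_{nn}
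\qquad\text{and}\qquad
D_{11}',\,D_{12},\,D_{22}',\,D_{23},\,\dots,\,D_{nn}'.
\]
A self-extension of $D_{ii}$ joins $D_{ii}$ to $D_{ii}'$. Two such edges create a cycle. One such edge with $1<i<n$ creates two adjacent vertices with at least three neighbors each.
\end{proof}

\subsection{Algebras over a field}\label{s5.3}

In this subsection, $R=\Bbbk$ and $B$ is a connected basic algebra with radical $J$ such that $B^e$ is representation-finite.

\begin{lemma}\label{split}
Assume that $B/J$ is a product of purely inseparable field extensions $K_1,\dots,K_n$ of $\Bbbk$. Then $B$ is a field or $B\cong A_n(\Bbbk)$.
\end{lemma}

\begin{proof}
Let $Q$ be the valued quiver of $B$. A loop at $i$ would give a local quotient $C$ of $B$ with residue field $K_i$ and radical $I\neq0$. As $K_i\otimes_\Bbbk K_i$ is local, $C^e$ is local and hence uniserial. However, its ideals $I\otimes C$ and $C\otimes I$ are incomparable. So $Q$ has no loops, which settles the case $n=1$.

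Let $n\geq2$. Consider an arrow $i\to j$, and put $K=K_i$ and $L=K_j$. We claim that $K=L=\Bbbk$. The algebra $B$ has a hereditary quotient
\[
H=\begin{pmatrix}K&0\\ E&L\end{pmatrix},
\]
where $E$ is a simple $L\otimes_\Bbbk K$-module, that is, a field generated by $K$ and $L$. The algebra $H\otimes_\Bbbk K$ is a quotient of $H^e$, and every $H$-module $X$ is a summand of $X\otimes_\Bbbk K$. So $H$ is representation-finite, whence $[E:K][E:L]\leq3$. Passing to $B^{\op}$ if necessary, we may assume that $K\subset L=E$.

Now $H$ is a $K$-algebra and $H\otimes_KH^{\op}$ is a quotient of $H^e$. Let $f_1,f_2$ be the diagonal idempotents of $H$, and put $e=f_1\otimes f_2+f_1\otimes f_1+f_2\otimes f_1$. Then
\[
e(H\otimes_KH^{\op})e\cong\begin{pmatrix}L&0&0\\ L&K&0\\ L\otimes_KL&L&L\end{pmatrix}.
\]
This is a connected hereditary algebra with two edges of weight $[L:K]$. So $L=K$ and $H=A_2(K)$. If $K\neq\Bbbk$, then both diagonal simple bimodules over $H$ have self-extensions by Lemma~\ref{insep}, contradicting Lemma~\ref{diagonal}. This proves the claim. As $Q$ is connected, all $K_i$ are equal to $\Bbbk$.

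The rest follows the pattern of \cite[Subsection~2.3]{MZ} and, for cycles, of \cite[Section~2]{MW}. The algebra $B$ is now a quotient of $B^e$, so $Q$ has no multiple arrows. The quiver of $B^e$ has vertices $i|j$, and an arrow $i\to j$ of $Q$ gives arrows $i|h\to j|h$ and $h|j\to h|i$, for all $h$.

In particular, an arrow $i\to j$ gives the path $i|i,\ (j|i)',\ j|j$ in the separated graph. So $Q$ has no oriented cycles. Given two arrows $h\to i\leftarrow j$, both $h|i$ and $j|i$ would have at least three neighbors in the separated graph, and both would be adjacent to $(i|i)'$. So all indegrees in $Q$ are at most one. By symmetry, so are all outdegrees. Thus $Q$ is $1\to2\to\dots\to n$.

If $J^2\neq0$, then the path algebra $F$ of $1\to2\to3$ is a quotient of $B$. Let $e\in F^e$ be the idempotent of the vertices $1|2$, $2|3$, $2|2$, $3|2$ and $2|1$. Then $eF^ee$ is a path algebra of type $\tilde{D}_4$, a contradiction. Hence $B\cong A_n(\Bbbk)$.
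\end{proof}

\begin{proposition}\label{overfield}
We have $B\cong A_n(D)$, for some $n\geq1$ and some division algebra $D$. If $n\geq2$, then the center of $D$ is separable over $\Bbbk$.
\end{proposition}

\begin{proof}
Assume that $B$ is not a division algebra. Choose $\Bbbk'$ for $B/J$ as in Lemma~\ref{base}\eqref{b.2} and put $B'=B\otimes_\Bbbk\Bbbk'$. Its radical is $J\otimes_\Bbbk\Bbbk'$. By Lemma~\ref{base}\eqref{b.1} and Lemma~\ref{split}, each block of $B'$ is simple or Morita equivalent to some $A_m(\Bbbk')$.

Restriction from $B'$ to $B$ preserves semisimple, projective and injective modules. A simple block of $B'$ would thus give a simple projective-injective $B$-module. This is impossible, as $B$ is connected and not simple. So all blocks of $B'$ are of the second kind. It follows that $J^2=0$, that the center of $B/J$ is separable, and that $B$ has a simple projective module.

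An indecomposable projective $B$-module is a summand of the restriction of an indecomposable projective $B'$-module. So it is simple or injective. In both cases it has a simple socle and hence length at most two. The same holds for right modules. Therefore the quiver of $B$ is an oriented line or an oriented cycle, and the simple projective module excludes the cycle. Moreover, each $e_{i+1}Je_i$ has dimension one on both sides. A generator of it identifies the division algebras $e_iBe_i$ and $e_{i+1}Be_{i+1}$. These identifications give $B\cong A_n(D)$.
\end{proof}

\subsection{Proof of the implications \eqref{m.a}$\Rightarrow$\eqref{m.c} and \eqref{m.d}$\Rightarrow$\eqref{m.c}}\label{s5.4}

Let $R$ be arbitrary and $B$ as in Proposition~\ref{reduction}. We may assume that $B$ is connected and replace $R$ by the image of $R_\fp$ in $B$. This image is local and artinian, and $B^e$ does not change. Thus $B^e$ is a representation-finite Artin algebra. We may also assume that $B$ is basic, with primitive idempotents $e_1,\dots,e_n$.

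By Nakayama's lemma, $e_jBe_i=0$ if and only if $e_j(B/\fm B)e_i=0$. So $B/\fm B$ is connected, and $B/\fm B\cong A_n(D)$ by Proposition~\ref{overfield}. Consequently, $e_jBe_i=0$ unless $j\in\{i,i+1\}$. In particular, each $\Omega_i:=e_iBe_i$ is a quotient of $B$, and $\Omega_i/\fm\Omega_i\cong D$.

If $\fm\Omega_i=0$ for all $i$, then $B\cong A_n(D)$. For $n=1$, this algebra is of type (I) by Proposition~\ref{reduction}. For $n\geq2$, it is of type (II) by Proposition~\ref{overfield}.

Otherwise, Lemmata~\ref{local} and \ref{diagonal} show that $\fm\Omega_i\neq0$ for exactly one $i$, that $i\in\{1,n\}$, and that $\Omega_i$ is an unramified chain algebra. The generator $\pi$ of its radical can be taken from $\fp$ by clearing denominators. Since $\fm e_j=0$ for $j\neq i$, all components $e_jBe_h$ other than $\Omega_i$ coincide with those of $A_n(D)$. Hence $B\cong A_n^\pm(\Omega_i)$, as required.

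\section{Bimodules over the algebras on the list}\label{s6}

\subsection{Tensor products in the split case}\label{s6.1}

Let $R$ be local and artinian with residue field $\Bbbk$. In this subsection all modules are finitely generated.

\begin{proposition}\label{tensor}
Let $U$ and $V$ be non-zero uniserial quotient rings of $R$. Then $\Lambda=A_n^\pm(U)\otimes_RA_m^\pm(V)$ is representation-finite, for all $n,m$ and all four choices of signs.
\end{proposition}

\begin{proof}
As $A_n^\pm(U)$ is a quotient of $A_{n+1}^\pm(U)$, we may assume that $n,m\geq2$. The algebra $\Gamma=A_n(\Bbbk)\otimes_\Bbbk A_m(\Bbbk)$ is given by a grid with arrows $(i,j)\to(i+1,j)$ and $(i,j)\to(i,j+1)$. Its squares commute, and two consecutive arrows in the same direction compose to zero.

The algebra $\Lambda$ is obtained from $\Gamma$ by replacing the field $\Bbbk$ at one corner $c$ with the uniserial ring $W=U\otimes_RV$. Let $s$ be the length of $W$ and $\pi$ a generator of its radical. A $\Lambda$-module $X$ consists of a $W$-module $X_c$, vector spaces at the other vertices, and $R$-linear maps satisfying the relations of $\Gamma$. Maps into $X_c$ land in $\Soc X_c$, and maps out of $X_c$ factor through $\Top X_c$.

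The module $X_c$ is a direct sum of modules $W_j=W/\pi^jW$, where $1\leq j\leq s$. Identify $\Top W_j$ and $\Soc W_j$ with $\Bbbk$ using $1$ and $\pi^{j-1}$. The pairs of maps on tops and socles induced by homomorphisms $W_j\to W_{j'}$ are exactly
\begin{equation}\label{pairs}
(\kappa,\kappa)\ \text{ if }j=j',\qquad(\kappa,0)\ \text{ if }j>j',\qquad(0,\kappa)\ \text{ if }j<j',
\end{equation}
where $\kappa\in\Bbbk$ is arbitrary. The natural map $\Soc W_j\to\Top W_j$ is the identity for $j=1$ and zero otherwise. An endomorphism of $X_c$ is invertible if and only if it is invertible on the top.

Thus the isomorphism classes of $\Lambda$-modules, together with their direct sums, are described by matrices over $\Bbbk$ in a way which depends on $W$ only through $s$. We may therefore assume that $R=W=\Bbbk[\pi]/(\pi^s)$.

{\bf Case 1: $c=(1,m)$ or $c=(n,1)$.} The quiver of $\Lambda$ is the grid with, if $s>1$, an additional loop $\pi$ at $c$. The vertex $c$ is neither the source nor the sink of a square. So, for each square, the projective module at its source and the injective module at its sink both have dimension four. The former has simple socle at the sink, and hence they are isomorphic. An indecomposable module on which the diagonal of the square acts non-trivially contains this projective-injective module and so coincides with it.

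All other indecomposable modules are modules over the quotient of $\Lambda$ by all paths of length two except $\pi^2$. This quotient is a string algebra. By \cite{BR}, its indecomposable modules are the string modules, indexed by strings up to inversion, and the band modules.

In a string, replace each maximal power $\pi^{\pm j}$ by a single letter. Direct and inverse letters then alternate, so we obtain a walk without backtracking in the separated graph. The separated graph of the grid is a disjoint union of paths, one between each two consecutive lines $i+j=\mathrm{const}$. The loop joins two different paths. So the separated graph is a finite forest and has finitely many walks without backtracking. Hence there are finitely many strings and no bands. Taking $s=1$, we also see that $\Gamma$ is representation-finite.

{\bf Case 2: $c=(1,1)$.} Put $a=(2,1)$, $d=(1,2)$ and $b=(2,2)$. Let $\Gamma_0$ be the algebra obtained by deleting the source $c$. It is a quotient of $\Gamma$, so there are finitely many indecomposable $X$ with $X_c=0$.

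Let $X$ be indecomposable with $X_c\neq0$, and let $X'$ be the submodule generated by $X_c$. The restriction of $X'$ to $\Gamma_0$ is a representation of $a\to b\leftarrow d$ in which both maps are surjective. So it is a direct sum of indecomposables with dimension vectors $(1,0,0)$, $(0,0,1)$ and $(1,1,1)$. These are the injective $\Gamma_0$-modules at $a$, $d$ and $b$. Hence the restriction of $X'$ has a complement in the restriction of $X$. As $c$ is a source, this complement is a $\Lambda$-submodule. It follows that $X=X'$.

A module generated by $X_c$ is determined by $X_c$ and the kernels $K_a,K_d\subset K_b$ of the maps from $\Top X_c$ to $X_a$, $X_d$ and $X_b$. Let $F_j$ be the image of $\ker\pi^j$ in $\Top X_c$. The flag $F_1\subset\dots\subset F_{s-1}$ determines $X_c$ up to isomorphism. By \eqref{pairs}, the linear maps between tops which lift to $W$-homomorphisms are exactly those preserving the flags.

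We obtain a full functor from modules generated by $X_c$ to subspace representations of the poset
\[
\{1<2<\dots<s-1\}\ \sqcup\ \{a<b>d\}.
\]
It preserves indecomposability and non-isomorphism. By Kleiner's theorem \cite{Kl}, a finite poset has finitely many indecomposable representations if it contains none of the full subposets $(1,1,1,1)$, $(2,2,2)$, $(1,3,3)$, $(1,2,5)$ and $(N,4)$. Here brackets denote disjoint unions, numbers denote chains, and $N$ is the zigzag with four elements. Our poset has width at most three. Each of its subposets of width three is the disjoint union of a chain with $\{a,d\}$ or with $\{a<b>d\}$. None of these is on Kleiner's list.

{\bf Case 3: $c=(n,m)$.} This is Case~2 for $\Lambda^{\op}$.
\end{proof}

\subsection{Proof of the implication \eqref{m.c}$\Rightarrow$\eqref{m.b}}\label{s6.2}

Let $R$ be arbitrary. The list in Theorem~\ref{main} is closed under taking opposite algebras. So it suffices to show that $B_1\otimes_RB_2$ is representation-finite, for any two algebras $B_1$ and $B_2$ on the list. If they belong to different prime ideals, then some element of $R$ is nilpotent in one of them and invertible in the other, and the tensor product is zero.

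If both belong to $\fp$, replace $R$ by the image of $R_\fp$ in $B_1\times B_2$, which is local and artinian. Choose $\Bbbk'$ for the semisimple quotient of $B_1\times B_2$, and then $R'$, as in Lemma~\ref{base}. It is enough to consider the algebras $B_i\otimes_RR'$ and their tensor product over $R'$.

An algebra of type (I) becomes a product of matrix algebras over fields $K$, each generated over $\Bbbk'$ by one element.

For type (II), put $\Omega'=\Omega\otimes_RR'$. By separability, $\Omega'/\pi\Omega'$ is a product of matrix algebras over $\Bbbk'$. Lifting matrix units and using that $\pi$ is central and nilpotent, we get $\Omega'\cong\prod_jM_{m_j}(U_j)$ with $U_j/\pi U_j=\Bbbk'$. By Nakayama's lemma, each $U_j$ is a uniserial quotient of $R'$. Therefore
\[
A_n^\pm(\Omega)\otimes_RR'\cong\prod_jM_{m_j}\big(A_n^\pm(U_j)\big).
\]

Up to Morita equivalence, three kinds of tensor products remain. The tensor product of two of the fields is a proper quotient of some $K[x]$. The algebra $K\otimes_{R'}A_n^\pm(U)\cong A_n(K)$ is a Nakayama algebra. Both are representation-finite. The third kind is covered by Proposition~\ref{tensor}. This completes the proof of Theorem~\ref{main}.

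\subsection{Enumeration of indecomposable bimodules}\label{s6.3}

For $s=1$, the following formula reduces to \cite[Proposition~2]{MZ}.

\begin{proposition}\label{count}
Let $U$ be a uniserial quotient ring of $R$ of finite length $s\geq1$. The number of isomorphism classes of indecomposable bimodules over $A_n^\pm(U)$ is
\[
\frac{4n^3+3n^2-7n+3}{3}+(s-1)(2n-1)^2 .
\]
\end{proposition}

\begin{proof}
We may assume that $R=U$. For $n=1$, the claim is clear. For $n\geq2$, we are in Case~1 of Proposition~\ref{tensor}, with $m=n$ and $W=U$. There are $(n-1)^2$ squares and $n^2$ simple modules. Apart from isolated vertices, the separated graph of the grid consists of two paths with $2j+1$ vertices, for each $j=1,\dots,n-1$. So the squares and the strings without $\pi$ contribute
\[
(n-1)^2+n^2+2\sum_{j=1}^{n-1}\binom{2j+1}{2}=\frac{4n^3+3n^2-7n+3}{3}.
\]
The loop joins end vertices of the two paths with $2n-1$ vertices. Up to inversion, a string containing $\pi$ is given by an exponent between $1$ and $s-1$ and by one vertex on each of these two paths. This gives the second summand.
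\end{proof}

For $R=\mathbb{Z}$, $U=\mathbb{Z}/p^s$ and $n=2$, we obtain the $9s+2$ indecomposable bimodules over the ring \eqref{example}.

\end{document}
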